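\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[subsection]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{conj}{Conjecture}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\mat}{\mathcal{M}_r(\C)}
\newcommand{\D}{\Delta_\lambda}
\newcommand{\A}{\mathsf{a}}
\newcommand{\B}{\mathsf{b}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\textbf{The iterated Aluthge transforms converge uniformly for matrices,
and can diverge in every II$_1$ factor}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
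For $0<\la<1$ and an operator with polar decomposition $T=U|T|$, let
$\D(T)=|T|^\la U|T|^{1-\la}$. Antezana, Pujals and Stojanoff showed that the
iterates $\D^n(T)$ of an $r\times r$ matrix have a limit $\D^\infty(T)$. We
prove that the convergence is uniform on bounded sets and find its exact
speed: for $r\ge2$,
$$
\sup_{\|T\|\le1}\|\D^n(T)-\D^\infty(T)\|\ \sim\
(r-1)\sqrt{\frac{\log n}{\la(1-\la)\,n}}\qquad(n\to\infty).
$$
This implies their conjecture that $\D^\infty(T)$ is continuous in $(\la,T)$,
singular matrices included. In any tracial von Neumann algebra we prove that
the iterates converge in $*$-moments to a normal operator with the Brown
measure of $T$. Strong convergence, conjectured by Dykema and Schultz, is
shown to fail in every II$_1$ factor.
\end{abstract}

\section{Introduction}

Consider a bounded operator $T=U|T|$ on a Hilbert space, written in polar
form, and a number $\la\in(0,1)$. The \emph{$\la$-Aluthge transform} of $T$ is
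$\D(T)=|T|^\la U|T|^{1-\la}$. The case $\Delta=\Delta_{1/2}$ goes back to
Aluthge \cite{Al}. The transform keeps the spectrum, does not increase the
norm and fixes the normal operators, so one may hope that its iterates
$\D^n(T)$ single out a normal operator attached to $T$.

For matrices this was conjectured by Jung, Ko and Pearcy \cite{JKP}. After the
$2\times2$ case \cite{AY} and the diagonalizable case \cite{APS1}, it was
proved in general by Antezana, Pujals and Stojanoff \cite{APS}. Their argument
uses stable manifolds. Its constants degenerate when two eigenvalues approach
each other, and it gives no rate for non-diagonalizable matrices. It also
needs $\D$ to be differentiable, so the continuity of the limit $\D^\infty$ is
obtained there only at invertible matrices. The general statement was left
open.

\begin{conj}[{\cite[Section 6.2]{APS}}]\label{c1}\rm
$\D^\infty(T)$ is a continuous function of $(\la,T)\in(0,1)\times\mat$.
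\end{conj}

In infinite dimension there are weighted shifts whose iterates diverge
\cite{CJL}. Those examples generate infinite von Neumann algebras, and Dykema
and Schultz proposed that a finite trace is enough to restore convergence.

\begin{conj}[{\cite[Section 3]{DS}}]\label{c2}\rm
If $T$ lies in a von Neumann algebra with a faithful normal tracial state,
then $\Delta^n(T)$ converges in $\|\cdot\|_2$ to a normal operator with the
same Brown measure as $T$.
\end{conj}

They verified it when $U$ is a unitary normalizing an abelian algebra that
contains $|T|$. They also pointed out that, in general, it was not known
whether limit points of the iterates have the Brown measure of $T$. More
recently, norm convergence for compact operators has been announced by Bala
\cite{Ba}, and Stankovi\'c \cite{St} has shown that the singular values
converge in that case. Izumi \cite{Iz} proved convergence for a family of
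matrix flows which contains a continuous version of the Aluthge iteration.

In this paper we prove Conjecture \ref{c1} and disprove Conjecture \ref{c2}.
For matrices we give an explicit error bound that does not involve the
spectrum (Theorem \ref{uniform}), and we show that its leading term is exact
(Theorem \ref{sharp}):
$$
\lim_{n\to\infty}\ \sqrt{\frac{\la(1-\la)\,n}{\log n}}\
\sup_{T\in\mat,\ \|T\|\le1}\|\D^n(T)-\D^\infty(T)\|\ =\ r-1 .
$$
The proof does not use the theorem of \cite{APS}. It rests on one inequality,
which measures how much the conjugation by $|T|^\la$ shortens a matrix that
commutes with $T$. We apply it to a function of $T$ that is constant on
clusters of eigenvalues. The idea of following the spectral projections of
clusters comes from \cite[Section 5]{APS}; here the size of the clusters
depends on $n$. Lyapunov functions also replace stable manifolds in
\cite{Iz}, for flows with a fixed spectrum.

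In a tracial von Neumann algebra, we prove that the iterates always converge
in $*$-moments to the limit predicted by Conjecture \ref{c2} (Theorem
\ref{moments}). This is the discrete counterpart of Haagerup's theorem on the
flow $\dot T=[[T^*,T],T]$ (see \cite[Section 2]{HS}). However, the hyperfinite
II$_1$ factor contains an invertible operator whose iterates have no strong
limit for any $\la$ (Theorem \ref{counter}). As a result, the theorem of
\cite{APS} extends to a von Neumann algebra, in the strong topology, exactly
when the algebra is finite of type I (Corollary \ref{typeI}).

The counterexample is a shift with weights in $SL_2(\R)$. Such a shift is
encoded by a polygon in the hyperbolic plane, on which $\Delta$ acts by the
midpoint rule familiar from Birkhoff's curve shortening. We attach long and
very sparse teeth to a geodesic. Each tooth eventually exchanges the expanding
and the contracting directions of a fixed proportion of the weights. The
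device of exchanging these directions by a change on a small set is known from
the Ma\~n\'e--Bochi theorem \cite{Bo}, where it serves to destroy Lyapunov
exponents.

Section 2 fixes notation and recalls the results we quote. Section 3 studies
the commutant. Section 4 contains the results on matrices, and Section 5 those
on von Neumann algebras. Some remarks are collected in Section 6. The
geometric estimate behind the counterexample is proved in the Appendix.

\section{Preliminaries}

We write $\mat$ for the complex $r\times r$ matrices, $\|\cdot\|$ for the
operator norm, and $[X,Y]=XY-YX$. On $\mat$, $\|\cdot\|_2$ is the Frobenius
norm. A \emph{tracial} von Neumann algebra $(\cM,\tau)$ is one with a faithful
normal tracial state, and there $\|X\|_2=\tau(X^*X)^{1/2}$. Throughout,
$$
\kappa=\la(1-\la)\qquad\text{and}\qquad T_n=\D^n(T).
$$

\subsection{Elementary properties of the transform}

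The map $\D$ is homogeneous and $\|\D(T)\|\le\|T\|$. It commutes with unitary
conjugations, direct sums and tensor products. If $T$ is invertible, then
$\D(T)=|T|^\la T|T|^{-\la}$ and $\|\D(T)^{-1}\|\le\|T^{-1}\|$.

In $\mat$, or in a tracial von Neumann algebra, there is a unitary $U$ with
$T=U|T|$, and any such $U$ may be used to compute $\D(T)$. By compactness of
the unitary group, $(\la,T)\mapsto\D(T)$ is continuous on $(0,1)\times\mat$.

\subsection{Two classical inequalities}

If $a,b\ge0$ are not both zero, then (Cartwright and Field \cite{CF})
\begin{equation}\label{CF}
(1-\la)a+\la b-a^{1-\la}b^\la\ \ge\ \frac\kappa2\,\frac{(a-b)^2}{\max(a,b)} .
\end{equation}
Indeed, by symmetry and homogeneity one may take $a=1\ge b$. The left side
then vanishes to second order at $b=1$, and its second derivative is at least
$\kappa$.

For $T\in\mat$ with eigenvalues $\mu_1,\dots,\mu_r$, put
$\nu(T)=(\|T\|_2^2-\sum|\mu_i|^2)^{1/2}$. This is the Frobenius norm of the
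strictly upper triangular part of any Schur form of $T$, and it vanishes
exactly when $T$ is normal. Henrici \cite{He} proved that
\begin{equation}\label{Hen}
\nu(T)^4\le\frac{r^3-r}{12}\,\|[T^*,T]\|_2^2 .
\end{equation}

\subsection{The Brown measure}

Let $(\cM,\tau)$ be tracial. The Brown measure of $T\in\cM$ is the probability
measure $\mu_T$, supported in the spectrum of $T$, such that
$\tau(\log|T-z|)=\int\log|w-z|\,d\mu_T(w)$ for all $z\in\C$. One has
$\mu_{XY}=\mu_{YX}$ \cite[Theorem 4.3]{Br}, and therefore $\mu_{T_n}=\mu_T$.
We shall also use the following theorem of Haagerup and Schultz
\cite[Section 2]{HS}:
\begin{equation}\label{HS}
\lim_{k\to\infty}\tau\big(|T^k|^{2/k}\big)=\int|w|^2\,d\mu_T(w).
\end{equation}
It is stated there for II$_1$ factors, and every $(\cM,\tau)$ has a
trace-preserving embedding into one.

\section{The action of the transform on the commutant}

\subsection{The basic inequality}

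\begin{pro}\label{key}
Let $T\in\mat$ be invertible with $\|T\|\le1$. If $Y$ commutes with $T$ and
$Y'=|T|^\la Y|T|^{-\la}$, then
$$
\|Y\|_2^2-\|Y'\|_2^2\ \ge\ \frac\kappa2\,
\max\big\{\|[T^*,Y]\|_2^2\,,\ \|Y'-Y\|_2^2\big\}.
$$
\end{pro}

\begin{proof}
We may assume that $|T|$ is diagonal, with entries $s_i\in(0,1]$. Let
$W=U^*YU$. The relation $TY=YT$ reads $|T|Y=W|T|$. So there are numbers
$x_{ij}$ with
$$
Y_{ij}=s_jx_{ij},\qquad W_{ij}=s_ix_{ij},\qquad
Y'_{ij}=s_i^\la s_j^{1-\la}x_{ij}.
$$
Since $\|W\|_2=\|Y\|_2$, inequality \eqref{CF} gives
\begin{align*}
\|Y\|_2^2-\|Y'\|_2^2&=(1-\la)\|Y\|_2^2+\la\|W\|_2^2-\|Y'\|_2^2\\
&\ge\frac\kappa2\sum_{i,j}
\Big(\frac{s_i^2-s_j^2}{\max(s_i,s_j)}\Big)^2|x_{ij}|^2 .
\end{align*}
The matrix $[T^*,Y]U=|T|W-Y|T|$ has entries $(s_i^2-s_j^2)x_{ij}$, so the last
sum is at least $\|[T^*,Y]\|_2^2$. It is also at least $\|Y'-Y\|_2^2$, because
$|s_i^\la s_j^{1-\la}-s_j|\le|s_i-s_j|\le|s_i^2-s_j^2|/\max(s_i,s_j)$.
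\end{proof}

\begin{cor}\label{nu}
If $T\in\mat$ and $\|T\|\le1$, then $\nu(T_n)^2\le r^3/(6\kappa n)$ for all
$n\ge1$.
\end{cor}

\begin{proof}
By continuity we may take $T$ invertible. Let $x_n=\nu(T_n)^2$ and
$c=6\kappa/r^3$. Proposition \ref{key} with $Y=T_n$, together with
\eqref{Hen}, gives $x_{n+1}\le x_n-cx_n^2$. Hence $1/x_{n+1}\ge1/x_n+c$ as
long as $x_{n+1}>0$.
\end{proof}

\subsection{Clusters of eigenvalues}\label{clusters}

Fix an invertible $T\in\mat$ with $\|T\|\le1$, an integer $q\ge1$ and a number
$\beta>0$. Put
$$
\eta=\Big(\frac{r^3}{6\kappa q}\Big)^{1/2}\qquad\text{and}\qquad
\delta=\beta+4\eta .
$$
Join two eigenvalues of $T$ when their distance is less than $\delta$, and
call the components of this graph \emph{clusters}. A spanning tree of a
cluster has at most $r-1$ edges. So the midpoint of a longest path in the tree
(a vertex, or the midpoint of an edge) is within $(r-1)\delta/2$ of the whole
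cluster. Hence there is a function $f$, constant on a neighborhood of each
cluster, such that
\begin{equation}\label{f}
|f(\mu)-\mu|\le(r-1)\delta/2\qquad\text{for every eigenvalue $\mu$ of $T$.}
\end{equation}
Define $Y_n=f(T_n)$ by the Riesz functional calculus, and let $z_n=\nu(Y_n)$.
Then $Y_n$ commutes with $T_n$, and $Y_{n+1}=|T_n|^\la Y_n|T_n|^{-\la}$.

\begin{lem}\label{schur}
For every $n\ge q$:
\begin{enumerate}
\item $\|T_n-Y_n\|\le\max_\mu|f(\mu)-\mu|+\nu(T_n)+z_n$.
\item $z_n\le2r\eta$.
\item $\|[T_n^*,Y_n]\|_2\ge\sqrt2\,\beta z_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a Schur form $T_n=D+N$, with $D=\mathrm{diag}(\mu_1,\dots,\mu_r)$ and $N$
strictly upper triangular, in which the eigenvalues of each cluster are
consecutive. By Corollary \ref{nu}, $\|N\|_2=\nu(T_n)\le\eta$. The diagonal
block of $Y_n$ corresponding to a cluster is scalar. Thus $Y_n=F+Z$, where
$F=f(D)$, $\|Z\|_2=z_n$, and $Z_{ij}=0$ unless $i<j$ and $\mu_i,\mu_j$ lie in
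different clusters. Item 1 is now clear.

Since $[T_n,Y_n]=0$,
\begin{equation}\label{comm}
[D,Z]=[F,N]+[Z,N],\qquad\text{where }\ \|[Z,N]\|_2\le2\eta z_n .
\end{equation}
If $\mu_i,\mu_j$ lie in different clusters, then $|\mu_i-\mu_j|\ge\delta$, and
\eqref{f} gives $|f(\mu_i)-f(\mu_j)|\le r|\mu_i-\mu_j|$. Dividing the
corresponding entries of \eqref{comm} by $\mu_i-\mu_j$, we get
$z_n\le r\eta+2\eta z_n/\delta\le r\eta+z_n/2$. This is item 2.

Finally, $[T_n^*,Y_n]=[D^*,Z]+[N^*,F]+[N^*,Z]$. The first summand is strictly
upper triangular and has Frobenius norm at least $\delta z_n$. The second is
strictly lower triangular, and by \eqref{comm} its Frobenius norm is
$\|[F,N]\|_2\ge(\delta-2\eta)z_n$. Therefore
$$
\|[T_n^*,Y_n]\|_2\ge\sqrt2\,(\delta-2\eta)z_n-2\eta z_n\ge\sqrt2\,\beta z_n ,
$$
which is item 3.
\end{proof}

\begin{lem}\label{length}
For $m\ge n\ge q$,
$$
z_n\le2r\eta\,e^{-\kappa\beta^2(n-q)/2}\qquad\text{and}\qquad
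\|Y_m-Y_n\|_2\le\frac{3z_n}{\kappa\beta}.
$$
\end{lem}

\begin{proof}
All the $Y_n$ are similar, so
$z_n^2-z_{n+1}^2=\|Y_n\|_2^2-\|Y_{n+1}\|_2^2$. Proposition \ref{key} and Lemma
\ref{schur} give
$$
z_n^2-z_{n+1}^2\ge\kappa\beta^2z_n^2\qquad\text{and}\qquad
z_n^2-z_{n+1}^2\ge\frac\kappa2\|Y_{n+1}-Y_n\|_2^2 .
$$
The first inequality yields the bound on $z_n$. Taking the geometric mean of
the two, and using $z_n^2-z_{n+1}^2\le2z_n(z_n-z_{n+1})$, we obtain
$$
\|Y_{n+1}-Y_n\|_2\le\frac{2\sqrt2}{\kappa\beta}\,(z_n-z_{n+1}).
$$
(If $z_n=0$, both sides vanish.) It remains to sum over $n$.
\end{proof}

\section{Uniform convergence of the sequence $\D^n(T)$}

\subsection{The upper bound}

\begin{teo}\label{uniform}
For every $T\in\mat$ and $\la\in(0,1)$, the sequence $\D^n(T)$ converges to a
normal matrix $\D^\infty(T)$. For all integers $n\ge3$ and $1\le q<n$,
$$
\|\D^n(T)-\D^\infty(T)\|\le
\left((r-1)\sqrt{\frac{\log n}{\kappa(n-q)}}+
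\frac{5\,r^{5/2}}{\kappa\sqrt q}\right)\|T\| .
$$
\end{teo}

\begin{proof}
By homogeneity, assume $\|T\|=1$. Suppose first that $T$ is invertible. Lemmas
\ref{schur} and \ref{length} give, for $m\ge n$,
\begin{align*}
\|T_m-T_n\|&\le\|T_m-Y_m\|+\|T_n-Y_n\|+\|Y_m-Y_n\|\\
&\le(r-1)(\beta+4\eta)+2\eta+4r\eta+
\frac{6r\eta}{\kappa\beta}\,e^{-\kappa\beta^2(n-q)/2}.
\end{align*}
Choose $\beta^2=\log n/(\kappa(n-q))$. The exponential equals $n^{-1/2}$, and
$\kappa\beta\sqrt n\ge\sqrt\kappa$. Since $\sqrt\kappa\le1/2$,
$$
\|T_m-T_n\|\le(r-1)\beta+8r\eta+\frac{6r\eta}{\sqrt\kappa}
\le(r-1)\beta+\frac{5\,r^{5/2}}{\kappa\sqrt q}.
$$
The right side does not depend on $T$. As $\D^m$ and $\D^n$ are continuous,
the inequality holds for singular $T$ as well. With $q=\lfloor n/2\rfloor$ it
shows that $(T_n)$ is a Cauchy sequence. The limit is normal by Corollary
\ref{nu}, and the stated bound follows by letting $m\to\infty$.
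\end{proof}

Conjecture \ref{c1} is an immediate consequence.

\begin{cor}\label{cont}
The map $(\la,T)\mapsto\D^\infty(T)$ is continuous on $(0,1)\times\mat$.
\end{cor}

\begin{proof}
It is the limit of the continuous maps $(\la,T)\mapsto\D^n(T)$, uniformly on
compact sets.
\end{proof}

\subsection{The exact rate}

By Corollary \ref{nu}, $T_n$ is within $O(n^{-1/2})$ of the normal matrices.
The logarithm in Theorem \ref{uniform} is nevertheless necessary, because the
eigenvectors of an almost normal matrix can keep turning for a long time. To
see this we split a $2\times2$ iteration into a triangular part and a
rotation (compare \cite{AY} and \cite{Iz}). Let $R_\phi$ be the rotation of
$\R^2$ by the angle $\phi$, and for $0\le b\le h$ put
$$
M(b)=\begin{pmatrix}e^h&b\\0&e^{-h}\end{pmatrix}.
$$

\begin{lem}\label{two}
Fix $\la$. If $h>0$ is small enough and $0<b\le h$, then
$\D(M(b))=R_\phi M(b')R_\phi^{-1}$, where
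$$
\frac{\la b}3\le\phi\le b\qquad\text{and}\qquad
e^{-2\kappa(h^2+b^2/4)}\le\frac{b'}b\le\frac{\cosh((1-2\la)h)}{\cosh h}<1 .
$$
\end{lem}

\begin{proof}
Let $M=M(b)$. The eigenvalues of $M^*M$ are $e^{\pm2s}$, where $s>0$ and
$\sinh^2s=\sinh^2h+b^2/4$. Thus $h^2\le s^2\le h^2+b^2/4$. With
$c_t=\sinh(2ts)/\sinh(2s)$ we have $(M^*M)^t=c_tM^*M+c_{1-t}I$. Factor
$$
|M|^\la=R_\phi G,\qquad G=\begin{pmatrix}p&g\\0&1/p\end{pmatrix},\quad p>0,
\quad|\phi|<\pi/2 .
$$
The first column of $|M|^\la$ and the identity $G^*G=(M^*M)^\la$ give
$$
\tan\phi=\frac{c_{\la/2}\,e^hb}{c_{\la/2}\,e^{2h}+c_{1-\la/2}},\qquad
p^2=c_\la e^{2h}+c_{1-\la},\qquad pg=c_\la e^hb .
$$
In particular $\phi/b\to\la/2$ as $h\to0$, uniformly in $b$. Moreover
$GMG^{-1}=M(b')$, with
$$
b'=p^2b-pg\,(e^h-e^{-h})=(c_\la+c_{1-\la})\,b
=\frac{\cosh((1-2\la)s)}{\cosh s}\,b .
$$
The last quotient decreases with $s$. It is at least $e^{-2\kappa s^2}$,
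because $\tanh u\le u$ for $u\ge0$.
\end{proof}

\begin{teo}\label{sharp}
For every $r\ge2$ and $\la\in(0,1)$,
$$
\lim_{n\to\infty}\ \sqrt{\frac{\kappa n}{\log n}}\
\sup_{T\in\mat,\ \|T\|\le1}\|\D^n(T)-\D^\infty(T)\|=r-1 .
$$
\end{teo}

\begin{proof}
Theorem \ref{uniform} with $q=\lceil n/\sqrt{\log n}\,\rceil$ shows that the
upper limit is at most $r-1$.

For the lower limit, fix $\eps\in(0,1)$, let $n$ be large, and set
$$
h=\frac{1-\eps}2\sqrt{\frac{\log n}{\kappa n}},\qquad b_0=\eps h,\qquad
\gamma=2\kappa\Big(1+\frac{\eps^2}4\Big)h^2 .
$$
Then $\gamma n\le\frac{1-\eps}2\log n$. By Lemma \ref{two},
$\D^j(M(b_0))=R_{\theta_j}M(b_j)R_{\theta_j}^{-1}$, where $b_j$ decreases
geometrically to $0$, $b_j\ge b_0e^{-\gamma j}$, and
$\la b_j/3\le\theta_{j+1}-\theta_j\le b_j$. So $\theta_j$ has a finite limit
$\theta_\infty$, and
$$
\theta_\infty-\theta_n\ge\frac{\la b_0\,e^{-\gamma n}}{3\gamma}
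\ge c(\la,\eps)\,\frac{n^{\eps/2}}{\sqrt{\log n}}\longrightarrow\infty .
$$
The increments of $\theta_j$ are at most $h$. Hence there is $m\ge n$ with
$|\theta_\infty-\theta_m-\pi/2|\le h$. Let
$S=R_{\theta_m}^{-1}\,\D^{m-n}(M(b_0))\,R_{\theta_m}$. Then $\|S\|=1+O(h)$ and
$$
\D^n(S)=M(b_m),\qquad
\D^\infty(S)=R_{\theta_\infty-\theta_m}M(0)R_{\theta_\infty-\theta_m}^{-1}.
$$
The $(1,1)$ entries of these two matrices are $e^h$ and $e^{-h}+O(h^3)$.

Let $T$ be the restriction of $S^{\otimes(r-1)}$ to the symmetric tensors,
which form a reducing subspace of dimension $r$. Then $\|T\|=1+O(h)$. Testing
on the unit vector $e_1^{\otimes(r-1)}$, we find
$$
\|\D^n(T)-\D^\infty(T)\|\ge e^{(r-1)h}-\big(e^{-h}+O(h^3)\big)^{r-1}
=(2+o(1))(r-1)h .
$$
After normalizing $T$, we see that the lower limit is at least
$(1-\eps)(r-1)$.
\end{proof}

\section{The iterates in von Neumann algebras}

\subsection{Convergence in $*$-moments}

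Let $(\cM,\tau)$ be tracial. We need a known form of the three lines theorem,
and include its short proof.

\begin{lem}\label{powers}
For $T\in\cM$, $k\ge1$ and $0<p<2$, one has
$\tau(|\D(T)^k|^p)\le\tau(|T^k|^p)$.
\end{lem}

\begin{proof}
Let $X,H\in\cM$, with $H$ positive and invertible, and put
$F(z)=H^zXH^{1-z}$. Since $F$ is holomorphic,
$$
\partial\bar\partial\,\tau\big(\log(1+F^*F)\big)
=\tau\big((1+F^*F)^{-1}(F')^*(1+FF^*)^{-1}F'\big)\ge0 .
$$
The function $\tau(\log(1+F^*F))$ depends only on $\re z$, so it is convex.
Replace $X$ by $sX$ and use the identity
$t^p=c_p\int_0^\infty\log(1+s^2t^2)\,s^{-1-p}\,ds$. This gives
$$
\tau(|H^\la XH^{1-\la}|^p)\le\la\,\tau(|HX|^p)+(1-\la)\,\tau(|XH|^p).
$$
By continuity the same holds for every $H\ge0$. Write $T=U|T|$ with $U$
unitary, and take $H=|T|$ and $X=T^{k-1}U$. Then
$H^\la XH^{1-\la}=\D(T)^k$, $HX=U^*T^kU$ and $XH=T^k$.
\end{proof}

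\begin{teo}\label{moments}
For every $T\in\cM$, every $\la\in(0,1)$ and every noncommutative polynomial
$P$,
$$
\lim_{n\to\infty}\tau\big(P(T_n,T_n^*)\big)=\int P(w,\bar w)\,d\mu_T(w).
$$
In particular, each $\|\cdot\|_2$-limit point of $(T_n)$ is normal and has
Brown measure $\mu_T$.
\end{teo}

\begin{proof}
Assume $\|T\|\le1$. We have
$\|T_{n+1}\|_2^2=\tau((T_n^*T_n)^\la(T_nT_n^*)^{1-\la})$. Left multiplication
by $T_n^*T_n$ and right multiplication by $T_nT_n^*$ are commuting positive
contractions of $L^2(\cM,\tau)$. Integrating \eqref{CF} against their joint
spectral measure at the vector $1$, we get
$$
\|T_n\|_2^2-\|T_{n+1}\|_2^2\ge\frac\kappa2\,\|[T_n^*,T_n]\|_2^2 .
$$
Hence $\|[T_n^*,T_n]\|_2\to0$.

Take any subsequence along which all the $*$-moments converge. It defines a
normal contraction $N$ in a tracial ultrapower of $\cM$, and we must show that
$\mu_N=\mu_T$. By polynomial approximation,
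$\tau(\varphi(|Q(T_n)|))\to\tau(\varphi(|Q(N)|))$ along the subsequence, for
every polynomial $Q$ and every continuous $\varphi$. For $k\ge2$, Lemma
\ref{powers} then gives
$\int|w|^2d\mu_N=\tau(|N^k|^{2/k})\le\tau(|T^k|^{2/k})$. By \eqref{HS},
\begin{equation}\label{second}
\int|w|^2\,d\mu_N\le\int|w|^2\,d\mu_T .
\end{equation}
On the other hand, $\tau(\log(|T_n-z|+\eps))\ge\tau(\log|T-z|)$ for $\eps>0$,
because $\mu_{T_n}=\mu_T$. Passing to the limit and letting $\eps\to0$,
\begin{equation}\label{pot}
\int\log|w-z|\,d\mu_N(w)\ge\int\log|w-z|\,d\mu_T(w),\qquad z\in\C .
\end{equation}
For $|w|\le1$, the average of $\log|w-z|$ over the disc $|z|\le1$ is
$(|w|^2-1)/2$. So \eqref{second} forces equality in \eqref{pot} almost
everywhere on that disc. The same argument applies to every larger disc
$|z|\le R$, where the average is $|w|^2/(2R^2)$ plus a constant. Taking
Laplacians, $\mu_N=\mu_T$.
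\end{proof}

\subsection{Shifts with weights in $SL_2(\R)$}

Given a sequence $A:\Z\to SL_2(\R)$, define $A_0=A$ and
\begin{equation}\label{rec}
A_{t+1}(x)=|A_t(x+1)|^\la\,A_t(x)\,|A_t(x)|^{-\la}.
\end{equation}
These are the weights of the iterated transforms of the shift with weights
$A$. The matrix $A_t(x)$ depends only on $A(x),\dots,A(x+t)$. Our weights
will be the three \emph{letters} $\A$, $\B$ and $\B^{-1}$, where
$$
\A=\exp\begin{pmatrix}0&1/2\\1/2&0\end{pmatrix},\qquad
\B=\exp\begin{pmatrix}1/2&0\\0&-1/2\end{pmatrix}.
$$
A \emph{tooth} of height $\ell$ is the word made of $\ell$ letters $\B$
followed by $\ell$ letters $\B^{-1}$. A nonempty finite word is
\emph{admissible} if it is a concatenation of teeth and letters $\A$, and at
least half of its letters are $\A$.

The next result says that a single high tooth, after a long delay, changes the
weights on an interval which can be much longer than the tooth.

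\begin{pro}\label{tooth}
Let $W$ be an admissible word and $K\ge2$ an integer. There is
$\ell_0=\ell_0(W,K)$ such that the following holds for all integers
$\ell\ge\ell_0$ and all $\la\in[1/K,1-1/K]$. Let $A$ be the sequence which has
a tooth of height $\ell$ at the positions $-\ell\le x<\ell$, and consecutive
copies of $W$ on both sides of it. Put
$$
L=8K\ell,\qquad n=\lfloor\sqrt\ell\rfloor,\qquad m=L/2,\qquad
J=\Z\cap[-\la L/4,\,-\la L/8).
$$
Then
$$
\frac1L\sum_{x\in J}\big\|\log|A_m(x)|-\log|A_n(x)|\big\|\ \ge\ \frac\la{64}.
$$
\end{pro}

The proof is in the Appendix, and its idea is the following. The sequence $A$
describes a polygon in the upper half-plane. It follows the unit semicircle
from $-1$ to $1$, except for a vertical excursion from $i$ to $e^\ell i$ and
back. The iteration quickly straightens it into an ascent along $\re z=-1$ and
a descent along $\re z=1$. Meanwhile each vertex travels along the polygon,
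carrying a frame by parallel transport. A vertex with index in $J$ is
ascending at time $n$ and descending at time $m$. It passes from one line to
the other at such a height that its frame hardly turns. Seen from the frame,
the direction of motion has therefore been reversed, and this direction is the
one given by $\log|A_t(x)|$.

\subsection{The counterexample to Dykema and Schultz's conjecture}

\begin{teo}\label{counter}
The hyperfinite II$_1$ factor $\cR$ contains an invertible operator $T$ such
that, for every $\la\in(0,1)$, the sequence $\D^n(T)$ does not converge in
$\|\cdot\|_2$. Hence it does not converge strongly.
\end{teo}

\begin{proof}
We construct admissible words $W_k$ whose lengths $L_k$ are powers of $2$.
Start with $W_0=\A$. Given $W_{k-1}$, choose a power of two
$\ell_k\ge\max\{L_{k-1},\ell_0(W_{k-1},2^k)\}$ and put $L_k=2^{k+3}\ell_k$. Let
$W_k$ be the word of length $L_k$ formed by a tooth of height $\ell_k$
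followed by copies of $W_{k-1}$. Its proportion of letters $\A$ is
$\prod_{j=1}^k(1-2^{-j-2})\ge3/4$, so it is admissible.

Let $\Omega$ be the group of $2$-adic integers with its Haar probability
measure. Let $A^{(k)}(\omega)$ be the letter of $W_k$ in position
$\omega\bmod L_k$, counting from $0$. Then $A^{(k)}=A^{(k-1)}$ outside the set
$$
E_k=\{\omega:\ (\omega\bmod L_k)\in[0,2\ell_k)\},
$$
which has measure $2^{-k-2}$. By the Borel--Cantelli lemma, for almost every
$\omega$ the sequence $A^{(k)}(\omega)$ is eventually equal to a letter
$A(\omega)$.

The map $\omega\mapsto\omega+1$ generates a free, ergodic, measure-preserving
action of $\Z$. So we may take
$\cR=\cM_2(\C)\otimes(L^\infty(\Omega)\rtimes\Z)$. Let $V\in\cR$ be the
canonical unitary with $V^*FV=F(\,\cdot+1)$ for
$F\in L^\infty(\Omega,\cM_2(\C))$, and define
$$
T=VA .
$$
By induction $T_t=VA_t$, where $A_t$ is given by \eqref{rec} with $\omega$ in
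place of $x$. Moreover $|T_t|=|A_t|$ has spectrum in $[e^{-1/2},e^{1/2}]$.

Fix $\la$, and let $k$ be so large that $2^{-k}\le\la\le1-2^{-k}$. Let $n,m,J$
be as in Proposition \ref{tooth} for $W=W_{k-1}$, $K=2^k$ and $\ell=\ell_k$,
so that $L=L_k$. Call $\omega$ exceptional if one of
$\omega,\omega+1,\dots,\omega+m$ lies in some $E_j$ with $j>k$. Since
$m\le\ell_j$ for these $j$, the exceptional set has measure at most
$\sum_{j>k}3\ell_j/L_j\le2^{-k}$.

Suppose that $\omega$ is not exceptional and that
$\omega\equiv\ell_k+x\pmod{L_k}$ with $x\in J$. As
$[x,x+m]\subseteq[-L/4,L/2]$, the letters $A(\omega),\dots,A(\omega+m)$ are
those in the positions $x,\dots,x+m$ of the sequence in Proposition
\ref{tooth}. Each summand in that proposition is at most $1$. Also, the
operator norm of a real symmetric traceless $2\times2$ matrix equals its
$2$-norm for the normalized trace. Consequently
$$
\big\|\log|T_m|-\log|T_n|\big\|_2\ge
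\int_\Omega\big\|\log|A_m(\omega)|-\log|A_n(\omega)|\big\|\,d\omega
\ge\frac\la{64}-2^{-k}.
$$
Both $n$ and $m$ tend to infinity with $k$, so $\log|T_t|$ does not converge
in $\|\cdot\|_2$. But $\log|T_t|$ can be approximated in norm, uniformly in
$t$, by polynomials in $T_t^*T_t$. Hence $T_t$ does not converge either.
\end{proof}

\begin{cor}\label{typeI}
Let $\cM$ be any von Neumann algebra and $\la\in(0,1)$. The sequence
$\D^n(T)$ converges strongly for every $T\in\cM$ if and only if $\cM$ is
finite of type I.
\end{cor}

\begin{proof}
A finite type I algebra is a direct sum of algebras $C(X_r,\mat)$ with $X_r$
compact, and on these $\D$ acts pointwise. By Theorem \ref{uniform} the
iterates converge in norm in each summand. Being bounded, they converge
strongly.

Any other von Neumann algebra has a nonzero summand which is of type II$_1$ or
properly infinite. Such a summand contains a von Neumann subalgebra isomorphic
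to $\cR$, and Theorem \ref{counter} applies.
\end{proof}

\section{Concluding remarks}

\subsection{The rate for a fixed matrix}

The extremal matrices in Theorem \ref{sharp} change with $n$. For a fixed
$T\in\mat$, whatever its Jordan form, the logarithm disappears:
$$
\|\D^n(T)-\D^\infty(T)\|=O(n^{-1/2}).
$$
Indeed, assume $\|T\|\le1$, and in Subsection \ref{clusters} fix $q$ and
$\beta$ so that $2\delta$ is smaller than every distance between distinct
eigenvalues. Each cluster is then a point, and we may take $f(\mu)=\mu$.
Corollary \ref{nu} and Lemmas \ref{schur} and \ref{length} bound
$\|T_m-T_n\|$, for $m\ge n\ge q$, by $2(r^3/6\kappa n)^{1/2}$ plus an
exponentially small term. If $T$ is singular, apply this to
$(T+\eps I)/(1+\eps)$ and let $\eps\to0$.

\subsection{Remaining questions}

We do not claim that the power $r^{5/2}$ in the lower order term of Theorem
\ref{uniform} is optimal. Also, Theorem \ref{counter} concerns the strong
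topology. It does not decide whether the iterates always converge weakly in a
II$_1$ factor.

\appendix
\section{Appendix}

\subsection{Polygons in the hyperbolic plane}

Let $\HH$ be the upper half-plane with the metric $|dz|/\im z$, on which
$SL_2(\R)$ acts by M\"obius transformations. Let $X$ be a real symmetric
traceless matrix. Recall that $s\mapsto e^{sX}\cdot i$ is a geodesic, and that
the differential of $e^{sX}$ at $i$ is the parallel transport along it. The
initial velocity of this geodesic is linear in $X$ and has length $2\|X\|$.

Let $A$ be a sequence of letters. Choose $g_0(x)\in SL_2(\R)$ with
$g_0(x+1)=g_0(x)A(x)^*$, and define
$$
g_{t+1}(x)=g_t(x)\,|A_t(x)|^\la,\qquad z_t(x)=g_t(x)\cdot i .
$$
By \eqref{rec} and induction, $g_t(x+1)=g_t(x)A_t(x)^*$ for all $t$. Rotations
fix $i$, so $A_t(x)^*\cdot i=|A_t(x)|\cdot i$. Hence
$$
s\mapsto g_t(x)\,|A_t(x)|^s\cdot i,\qquad0\le s\le1,
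$$
is the geodesic segment from $z_t(x)$ to $z_t(x+1)$. We call it an
\emph{edge} at time $t$, and denote its initial velocity by $w_t(x)$. The
vertex $z_{t+1}(x)$ is the point $s=\la$ of this edge. This has three
consequences.

First, all edges have length at most $1$. This holds for $t=0$, and the
triangle inequality propagates it.

Second, for a function $F$ on $\HH$ write $F_t(x)=F(z_t(x))$, and let $S_j$ be
a binomial random variable with parameters $j$ and $\la$. If $F$ is convex
along geodesics, then $F_{t+1}(x)\le(1-\la)F_t(x)+\la F_t(x+1)$, and so
\begin{equation}\label{jensen}
F_{t+j}(x)\le\E\,F_t(x+S_j).
\end{equation}

Third, let $\Pi$ be the parallel transport along the broken geodesic through
$z_n(x),z_{n+1}(x),\dots,z_m(x)$. It is the differential of
$g_m(x)g_n(x)^{-1}$ at $z_n(x)$. Therefore
\begin{equation}\label{transport}
|w_m(x)-\Pi\,w_n(x)|=2\,\big\|\log|A_m(x)|-\log|A_n(x)|\big\| .
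\end{equation}

We shall apply \eqref{jensen} to the following functions. Let
$u(z)=\log\im z$, and let $d^\pm(z)$ be the distance from $z$ to the geodesic
$\re z=\pm1$. These functions are $1$-Lipschitz. Put
$$
\sigma^\pm(z)=\sinh d^\pm(z)=\frac{|\re z\mp1|}{\im z}.
$$
The functions $d^\pm$ and $\sigma^\pm$ are convex. So are the Busemann
functions
$$
-u\qquad\text{and}\qquad u+2\log\cosh d^\pm=\log\frac{|z\mp1|^2}{\im z}.
$$
Finally, $\varphi=(\re z\mp1)/\im z$ satisfies $\varphi''=\varphi$ along unit
speed geodesics. Thus, if the edge from $z_t(x)$ to $z_t(x+1)$ has length
$\rho>0$,
\begin{equation}\label{contract}
\sigma^\pm_{t+1}(x)\le
\frac{\sinh((1-\la)\rho)+\sinh(\la\rho)}{\sinh\rho}\,
\max\{\sigma^\pm_t(x),\sigma^\pm_t(x+1)\}.
\end{equation}
The factor in \eqref{contract} equals
$\cosh((\frac12-\la)\rho)/\cosh(\frac\rho2)<1$.

\subsection{Proof of Proposition \ref{tooth}}

Below, $C$ and $c$ denote positive constants which may change from line to
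line and depend only on $W$ and $K$. We take $\ell$ large in terms of $W$ and
$K$, and consider only times $0\le t\le L$.

Normalize $g_0(-\ell)=I$, and let $\alpha\in[1/2,1]$ be the proportion of
letters $\A$ in $W$. Then $z_0(x)=e^{\ell-|x|}\,i$ for $|x|\le\ell$. The
letters are symmetric matrices, and the product of the letters of a tooth is
$I$. So for $\pm x\ge\ell$ the point $z_0(x)$ is within distance $C$ of
$$
\A^s\cdot i=\frac{\sinh s+i}{\cosh s},\qquad s=\pm\alpha(|x|-\ell).
$$
Note that $\sigma^\pm(\A^s\cdot i)=e^{\mp s}$. Define $\psi(x)=\ell-|x|$ for
$|x|\le\ell$, and $\psi(x)=-\alpha(|x|-\ell)$ otherwise. We obtain
\begin{equation}\label{initial}
\begin{gathered}
|u_0(x)-\psi(x)|\le C\ \text{ for all }x,\\
d_0^\pm(x)\le C\ \text{ if }\pm x\ge-\ell,\qquad
d_0^\pm(x)\le e^{-\ell/2}\ \text{ if }|x|\le\ell/2 .
\end{gathered}
\end{equation}
Since $t\le8K\ell$, Hoeffding's inequality gives
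\begin{equation}\label{hoef}
\mathbb P\big(|S_t-\la t|>\ell/8\big)\le2e^{-c\ell}.
\end{equation}

\medskip\noindent
\emph{Step 1: the polygon stays at bounded distance from the two lines.}
Suppose that $\pm(x+\la t)\ge-\ell/4$. Outside the event in \eqref{hoef} we
have $d_0^\pm(x+S_t)\le C$, and even $d_0^\pm(x+S_t)\le e^{-\ell/2}$ if
$|x+\la t|\le\ell/4$. On that event, the Lipschitz property still gives
$d_0^\pm(x+S_t)\le C+L$. By \eqref{jensen},
\begin{equation}\label{near}
d_t^\pm(x)\le\E\,d_0^\pm(x+S_t)\le
\begin{cases}
C&\text{if }\pm(x+\la t)\ge-\ell/4,\\
Ce^{-c\ell}&\text{if }|x+\la t|\le\ell/4 .
\end{cases}
\end{equation}
Bounds of the same form follow for $\sigma_t^\pm(x)$.

\medskip\noindent
\emph{Step 2: it goes up and then down.}
Applying \eqref{jensen} to the Busemann functions, and using
$0\le\log\cosh d\le d$, we get for either sign
$$
\E\,u_0(x+S_t)\le u_t(x)\le\E\,u_0(x+S_t)+2\,\E\,d_0^\pm(x+S_t).
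$$
For each $x$, \eqref{near} applies with at least one sign. Thus
$|u_t(x)-\E\,\psi(x+S_t)|\le C$ for all $x$. The slope of $\psi$ lies in
$[1/2,1]$ on the negative half-line, and in $[-1,-1/2]$ on the positive one.
By \eqref{hoef}, for $\ell$ large and $x<x'$,
\begin{equation}\label{slope}
\begin{aligned}
u_t(x')-u_t(x)&\ge\tfrac13(x'-x)-C&&\text{if }x'+\la t\le-\ell/8,\\
u_t(x')-u_t(x)&\le-\tfrac13(x'-x)+C&&\text{if }x+\la t\ge\ell/8 .
\end{aligned}
\end{equation}

\medskip\noindent
\emph{Step 3: it approaches the two lines exponentially fast.}
Fix a positive integer $M\ge12C$, with $C$ as in \eqref{slope}. Suppose that
\begin{equation}\label{away}
x+M+\la t\le-\ell/8\qquad\text{or}\qquad x+\la t\ge\ell/8 .
\end{equation}
Then $|u_t(x+M)-u_t(x)|\ge M/4$. So one of the $M$ edges between $z_t(x)$ and
$z_t(x+M)$ has length at least $1/4$, and for this edge the factor in
\eqref{contract} is at most $1-c$. By \eqref{jensen},
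$\sigma^\pm_{t+M}(x)\le\E\,\sigma^\pm_{t+1}(x+S_{M-1})$. The variable
$S_{M-1}$ takes each of the values $0,\dots,M-1$ with probability at least
$K^{-M}$. With a smaller $c$, it follows that
\begin{equation}\label{block}
\sigma^\pm_{t+M}(x)\le(1-c)\max_{0\le j\le M}\sigma_t^\pm(x+j).
\end{equation}

Let $\Sigma_t^\pm=\sup\{\sigma_t^\pm(x):\pm(x+\la t)\ge-\ell/4\}$. By Step 1,
$\Sigma_t^\pm\le C$. Consider an index $x$ occurring in the supremum
$\Sigma_{t+M}^\pm$. If $|x+\la(t+M)|\le\ell/4$, then
$\sigma^\pm_{t+M}(x)\le Ce^{-c\ell}$ by \eqref{near}. Otherwise
$\pm(x+\la(t+M))>\ell/4$. Taking $\ell\ge8M$, we then have
$\pm(x+j+\la t)\ge\ell/8$ for $0\le j\le M$. So \eqref{away} holds, and the
maximum in \eqref{block} is at most $\Sigma_t^\pm$. Altogether,
$$
\Sigma_{t+M}^\pm\le\max\{(1-c)\Sigma_t^\pm,\ Ce^{-c\ell}\}
\qquad\text{whenever }t+M\le L .
$$
Since $L=8K\ell$, we conclude that
\begin{equation}\label{decay}
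\Sigma_t^\pm\le Ce^{-ct},\qquad0\le t\le L .
\end{equation}

\medskip\noindent
\emph{Step 4: the frames do not turn.}
Identify the tangent planes of $\HH$ with $\R^2$ by means of the horizontal
and vertical unit vectors. Parallel transport along a path is then a rotation,
and the absolute value of its angle is at most $\int|d\re z|/\im z$.

By \eqref{decay}, for each edge at time $t$ there is a sign such that
$\sigma^\pm\le Ce^{-ct}$ at both of its endpoints. Along the edge, $\re z$ is
monotone and $\im z$ varies by a factor of at most $e$. Hence
$\int|d\re z|/\im z\le Ce^{-ct}$ over the edge.

We use this twice. The segment from $z_t(x)$ to $z_{t+1}(x)$ is part of an
edge at time $t$. Summing over $n\le t<m$, we see that $\Pi$ is a rotation by
an angle of size at most $Ce^{-cn}$. Next, the velocity of an edge is parallel
along it, has length at most $1$, and its vertical component is the derivative
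of $u$. So the vertical component of $w_t(x)$ differs from $u_t(x+1)-u_t(x)$
by at most $Ce^{-ct}$. Comparing vertical components, we get
$$
|w_m(x)-\Pi\,w_n(x)|\ge\big(u_n(x+1)-u_n(x)\big)
-\big(u_m(x+1)-u_m(x)\big)-Ce^{-cn}.
$$

Now sum over $x\in J$; both sums on the right telescope. Since
$\la L/8\ge\ell$, every $x\in J$ satisfies $x+1+\la n\le-\ell/8$ and
$x+\la m\ge\ell/8$. By \eqref{transport} and \eqref{slope},
$$
2\sum_{x\in J}\big\|\log|A_m(x)|-\log|A_n(x)|\big\|
\ge\Big(\frac23-Ce^{-cn}\Big)|J|-C .
$$
Finally, $|J|\ge\la L/16\ge\ell/2$ and $n=\lfloor\sqrt\ell\rfloor$. For large
$\ell$ the right side is therefore at least $|J|/2\ge\la L/32$, which proves
the proposition. \qed

\begin{thebibliography}{99}\small

\bibitem{Al} A. Aluthge, \emph{On $p$-hyponormal operators for $0<p<1$},
Integral Equations Operator Theory 13 (1990), 307--315.

\bibitem{AY} T. Ando and T. Yamazaki, \emph{The iterated Aluthge transforms of
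a 2-by-2 matrix converge}, Linear Algebra Appl. 375 (2003), 299--309.

\bibitem{APS1} J. Antezana, E. Pujals and D. Stojanoff, \emph{Convergence of
iterated Aluthge transform sequence for diagonalizable matrices}, Adv. Math.
216 (2007), 255--278.

\bibitem{APS} J. Antezana, E. Pujals and D. Stojanoff, \emph{The iterated
Aluthge transforms of a matrix converge}, Adv. Math. 226 (2011), 1591--1620.
Section numbers refer to arXiv:0711.3727.

\bibitem{Ba} N. Bala, \emph{The iterated Aluthge transforms of compact
operators}, arXiv:2602.07916.

\bibitem{Bo} J. Bochi, \emph{Genericity of zero Lyapunov exponents}, Ergodic
Theory Dynam. Systems 22 (2002), 1667--1696.

\bibitem{Br} L. G. Brown, \emph{Lidskii's theorem in the type II case}, in
Geometric Methods in Operator Algebras (Kyoto, 1983), Pitman Res. Notes Math.
Ser. 123, Longman, 1986, 1--35.

\bibitem{CF} D. I. Cartwright and M. J. Field, \emph{A refinement of the
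arithmetic mean--geometric mean inequality}, Proc. Amer. Math. Soc. 71 (1978),
36--38.

\bibitem{CJL} M. Ch\=o, I. B. Jung and W. Y. Lee, \emph{On Aluthge transforms
of $p$-hyponormal operators}, Integral Equations Operator Theory 53 (2005),
321--329.

\bibitem{DS} K. Dykema and H. Schultz, \emph{Brown measure and iterates of the
Aluthge transform for some operators arising from measurable actions}, Trans.
Amer. Math. Soc. 361 (2009), 6583--6593.

\bibitem{HS} U. Haagerup and H. Schultz, \emph{Invariant subspaces for
operators in a general II$_1$-factor}, Publ. Math. IH\'ES 109 (2009), 19--111.

\bibitem{He} P. Henrici, \emph{Bounds for iterates, inverses, spectral
variation and fields of values of non-normal matrices}, Numer. Math. 4 (1962),
24--40.

\bibitem{Iz} M. Izumi, \emph{A family of matrix flows converging to normal
matrices}, arXiv:2602.11837.

\bibitem{JKP} I. B. Jung, E. Ko and C. Pearcy, \emph{The iterated Aluthge
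transform of an operator}, Integral Equations Operator Theory 45 (2003),
375--387.

\bibitem{St} H. Stankovi\'c, \emph{Singular values of iterated Aluthge
transforms of compact operators}, arXiv:2611.07728.

\end{thebibliography}
\end{document}
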